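\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{applemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ql}{\mathbf{Q}_\ell}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
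\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Logarithmic good reduction of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface over a complete discretely valued field $K$ with perfect residue field, and suppose that $X$ acquires a Kulikov model over a finite separable extension. We show that $X$ has a projective, log smooth model over $\OO_K$ if and only if wild inertia acts trivially on its cohomology. There is no restriction on the residue characteristic, and the model exists over $\OO_K$ itself. The proof rests on a descent theorem for log smooth models along wildly ramified extensions, valid in any dimension, and on a Galois equivariant resolution of degenerations with rational double points.
\end{abstract}

\maketitle

\section{Introduction}

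\subsection{Notation} Throughout, $K$ is a complete discretely valued field whose residue field $k$ is perfect of characteristic $p>0$, and $\ell\neq p$ is a prime. A \emph{model} of a smooth, proper $K$-variety $X$ is a proper, flat algebraic space over $\OO_K$ with generic fibre $X$. Models always carry the log structure defined by their special fibre, and so does $\Spec\OO_K$. We say that $X$ has \emph{logarithmic good reduction} if it has a projective model which is log smooth over $\OO_K$. We call $X$ \emph{cohomologically tame} if the wild inertia subgroup of $\Gal(K^s/K)$ acts trivially on $H^\star(X_{K^s},\Ql)$.

\subsection{Question} Logarithmic good reduction implies cohomological tameness, by a theorem of Nakayama \cite[Corollary 0.1.1]{Nak}. The converse holds for curves of genus at least $2$, by T.~Saito and Stix \cite{Sai1,Sai2,Sti}. Bellardini and Smeets \cite{BS} proved it for abelian varieties, and asked for which other varieties it is true. It can fail for curves of genus $1$ \cite{BS,MS}. Overkamp and Smeets \cite{OS} obtained log smooth models of modifications of elliptic surfaces, for $p>3$ and under additional conditions on the fibration.

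K3 surfaces are the natural next case. For them, only unramified cohomology has been treated so far, by Matsumoto, Liedtke--Matsumoto and Chiarellotto--Lazda--Liedtke \cite{Mat,LM,CLL}. Their work shows that the literal analogue of the classical N\'eron--Ogg--Shafarevich criterion is false.

\begin{exem}\label{ex} For every $p\geq5$ there is a K3 surface over $\mathbf{Q}_p$ with unramified cohomology which has a smooth model over the unramified quadratic extension, but none over $\ZZ_p$ \cite[Theorem 1.6]{LM}. There are also K3 surfaces which have smooth models, none of which is a scheme \cite[\S5.2]{Mat}. \end{exem}

\subsection{Results} We prove that the logarithmic criterion has neither of these defects. A \emph{Kulikov model} of a K3 surface is a semistable model with trivial relative dualizing sheaf. We allow the components of its special fibre to cross themselves. As in \cite{LM,CLL}, we consider K3 surfaces $X$ which satisfy the following form of potential semistable reduction.
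\begin{enumerate}
\item[$(\star)$] For some finite separable extension $L/K$, the surface $X_L$ has a Kulikov model over $\OO_L$.
\end{enumerate}
The extension $L/K$ may be wildly ramified, and nothing is assumed about the Galois action on the model.

\begin{theo}\label{main} Let $X$ be a K3 surface over $K$ which satisfies $(\star)$. Then $X$ has a projective, log smooth model over $\OO_K$ if and only if $X$ is cohomologically tame. \end{theo}

In particular, the surfaces of Example \ref{ex} have projective, log smooth models over their ground field.

We do not prove $(\star)$, which is expected to hold for all K3 surfaces. If $K$ has characteristic zero, it is known when $X$ has an ample line bundle $\mathcal{L}$ with $p>\mathcal{L}^2+4$ (Maulik and Matsumoto, see \cite[Theorem 1.2]{LM}). For such $K$ it also follows from the existence of a projective, strictly semistable model over some extension (\cite[\S3.1]{LM}, and \cite{TY} for $p=2,3$). Log smooth models give rise to semistable ones after base change \cite{Sai2}, so in this case $(\star)$ is also necessary for logarithmic good reduction.

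\begin{coro}\label{large} If $p\geq23$, then every K3 surface over $K$ which satisfies $(\star)$ has logarithmic good reduction. \end{coro}

\begin{proof} Wild inertia acts on $H^2$ through a finite $p$-group. Its traces are integers \cite{Och}, and it fixes an ample class. An element of order $p$ would therefore force $p-1\leq21$. \end{proof}

\begin{coro}\label{enriques} Assume that $p\neq2$. Let $E$ be an Enriques surface over $K$, with a K3 double cover $X$ which satisfies $(\star)$. Then $E$ has logarithmic good reduction if and only if $X$ is cohomologically tame. \end{coro}

The proof in \cite{BS} takes the quotient of an equivariant model by a tame Galois group, using a theorem of Gabber. Our first step allows the group to be wild, and works in all dimensions. A \emph{log vector field} on the special fibre $W$ of a log smooth model $\cW$ is a homomorphism $\Omega^1_{\cW}(\log)\to\OO_W$, where $\Omega^1_{\cW}(\log)$ is the sheaf of relative log differentials.

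\begin{theo}\label{descent} Let $X$ be a smooth, projective, geometrically connected $K$-variety, and let $L/K$ be a finite Galois extension with group $G$. Suppose that $X_L$ has a $G$-equivariant, projective, log smooth model with reduced special fibre $W$. If the wild inertia subgroup of $G$ acts trivially on $W$, and $W$ has no non-zero log vector fields, then $X$ has logarithmic good reduction. \end{theo}

We prove this in \S2. The use of vector fields to control wild quotients of \emph{smooth} models goes back to \cite[\S5]{LM}. The blow-up which repairs the quotient is modelled on the torific blow-up of Abramovich--de Jong \cite{AdJ}.

The Galois group acts only birationally on a Kulikov model. In \S3 we obtain an equivariant projective model at the cost of rational double points, by adapting Shepherd-Barron's method for extending polarizations \cite{SB}. In \S4 we show that wild inertia acts trivially on its special fibre. In \S5 we resolve the rational double points equivariantly without losing log smoothness. The absence of log vector fields is proved in the appendix.

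\subsection{Conventions} Log structures are taken in the \'etale topology \cite{Kato}. Galois groups act semilinearly on models. A simultaneous resolution is one which is minimal on each fibre. Log smoothness of a model can be read off from its completed local rings, by Artin approximation. Likewise, a modification of the henselization of a model at a closed point, trivial away from that point, glues to a modification of the model in algebraic spaces. We use both facts freely.

\section{Descent along wild extensions}

Fix a finite Galois extension $L/K$ with group $G$ and wild inertia subgroup $P$. Put $K_0=L^P$ and $n=|P|$. Choose uniformizers $\pi$ of $L$ and $t$ of $K_0$ with $\pi^n/t\equiv1 \bmod \pi$.

Let $F$ be a field over $L$ with a semilinear action of $P$. Then $F=\bigoplus_{j=0}^{n-1}\pi^jF^P$, and the projections $e_0,\dots,e_{n-1}$ are $L$-linear combinations of elements of $P$. Call an element of $F$ \emph{pure} if it has the form $cf$ with $c\in L$ and $f\in F^P$. Call an $\OO_L$-submodule of $F$ \emph{split} if it is generated by pure elements. Since $e_j(cf)=e_j(c)f\in\OO_L\,cf$, a submodule is split if and only if it is stable under all $e_j$.

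Now let $\cW$ be an integral, separated, noetherian, flat $\OO_L$-scheme with an action of $P$, and let $W$ be its special fibre. We say that $\cW$ is \emph{split} if its local rings at the points of $W$ are split inside its function field. Informally, this means that $\cW$ comes from the $n$-th root stack of $\Spec\OO_{K_0}$.

\begin{lemm}\label{basic} Let $\cW$ be as above.
\begin{enumerate}
\item If $\cW$ is split, then $P$ acts trivially on $W$, and the $e_j$ define an action of $\mu_n$ on $W$. An ideal containing $\pi$ is split if and only if it defines a $\mu_n$-stable subscheme of $W$.
\item If $\cW$ is normal and its local rings at the generic points of $W$ are split, then $\cW$ is split.
\item The blow-up of a split scheme in a split ideal is split. So is the henselization of a split normal scheme at a point of $W$.
\item Suppose that $\cW$ is split and $W$ is reduced. Then each irreducible component $V$ of $W$ is $\mu_n$-stable. If $V$ is a surface, then so is each smooth proper curve $C$ in the smooth locus of $V$ with $C^2<0$.
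\end{enumerate}
\end{lemm}

\begin{proof} (1) For $\sigma\in P$ and $c\in L^\times$ we have $\sigma(c)/c\equiv1\bmod\pi$, which gives the first claim. If a ring $A$ is split, then so is $\pi A$. Hence $A/\pi A$ is the direct sum of the images of the $e_j(A)$, and this is a $\ZZ/n$-grading by our choice of $t$.

(2) The group $P$ acts trivially on $W_{\mathrm{red}}$, so it preserves each local ring $A$ at a point of $W$. Thus the $e_j$ preserve $A[1/\pi]$. Moreover, $A$ is the intersection of $A[1/\pi]$ with finitely many split valuation rings.

(3) The blow-up of $I$ is covered by the charts $A[I/g]$ with $g\in I$ pure. To localize at a point of the special fibre, it suffices to invert $P$-invariant elements. Finally, $A^h=A\otimes_{A^P}(A^P)^h$.

(4) Since $\mu_n$ is infinitesimal, it preserves every open subset of $W$, and hence its schematic closure. The translates of $C$ form an infinitesimal deformation of $C$ in $V$. This is trivial, because the normal bundle has no sections. \end{proof}

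\begin{prop}\label{splitting} Let $\cY$ be a log smooth model over $\OO_L$ with an action of $P$ and with reduced special fibre $Y$. Suppose that $P$ acts trivially on $Y$, and that $Y$ has no non-zero log vector fields. Then the valuation rings of the components of $Y$ are split. \end{prop}

\begin{proof} Let $\OO$ and $\cM$ be the restrictions of the structure sheaf and the log structure of $\cY$ to the \'etale site of $Y$. The group $P$ acts on both. Call a subalgebra $\Lambda$ of the $\OO_L$-algebra of functions $P\to\OO_L$ \emph{admissible} if, for all local sections $f$ of $\OO$ and $m$ of $\cM$, the functions
$$\rho(f):\sigma\mapsto\sigma(f),\qquad \varepsilon(m):\sigma\mapsto\sigma(m)/m$$
lie in $\OO\otimes_{\OO_L}\Lambda$.

The algebra $\Lambda_1$ of functions which are constant modulo $\pi$ is admissible. Indeed, $P$ preserves every branch of $Y$, so $\sigma(m)/m$ is a unit. Its reduction is a homomorphism $P\to\OO_Y^\times$, which is trivial because $Y$ is reduced of characteristic $p$.

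Put $u=\varepsilon(\pi)$ and $\Lambda_0=\OO_L[u]$. This algebra contains $\rho(\OO_L)$. It has finite colength in $\Lambda_1$, since $u$ takes $n$ distinct values. We claim that $\Lambda_0$ is admissible.

Suppose that $\Lambda'$ is admissible, with $\Lambda_0\subsetneq\Lambda'\subseteq\Lambda_1$. It is local with residue field that of $L$; let $\mm$ be its maximal ideal. Some power of $\mm$ lies in $\Lambda_0$, so $\Lambda_0+\mm^2\neq\Lambda'$. Choose a submodule $\Lambda\supseteq\Lambda_0+\mm^2$ of colength one in $\Lambda'$. It is a subalgebra, and the quotient map $\lambda:\Lambda'\to\Lambda'/\Lambda\cong\OO_L/\pi$ is a derivation at $\mm$. Modulo $\mm$, the function $\rho(f)$ is the reduction of $f$, and $\varepsilon(m)$ is $1$. Also $\rho(m)=m\,\varepsilon(m)$. It follows that
$$\bigl((1\otimes\lambda)\circ\rho,\ (1\otimes\lambda)\circ\varepsilon\bigr)$$
is a log derivation with values in $\OO_Y$. It kills $\OO_L$ and its log structure, since $\lambda(\Lambda_0)=0$. By hypothesis it vanishes, so $\Lambda$ is admissible. The claim follows by induction.

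Thus $\rho(f)=\sum_{j<n}f_ju^j$ with $f_j\in\OO$. On the other hand, $\rho(f)=\sum_{j<n}e_j(f)u^j$. The functions $u^j$ are linearly independent, so $e_j(f)=f_j\in\OO$. \end{proof}

We need some toric notation. Let $E$ be $K_0$ or $L$, with valuation $v$. A monomial $m=cy^a$, with $c\in E^\times$ and $a\in\ZZ^d$, defines the affine function $m(\xi)=v(c)+\langle a,\xi\rangle$ on $\RR^d$. For a rational polyhedron $\Pi\subseteq\RR^d$ of dimension $d$, let $T_E(\Pi)$ be the spectrum of the $\OO_E$-algebra spanned by the monomials which are non-negative on $\Pi$.

We call $\Pi$ \emph{good} if a monomial change of coordinates turns it into the product of a bounded polyhedron and an orthant $\RR_{\geq0}^b$. In that case $T_E(\Pi)$ is log smooth for the log structure of its special fibre. Indeed, the orthant contributes an affine space. For a bounded polyhedron all toric divisors lie in the special fibre, and Kato's criterion \cite[Theorem 3.5]{Kato} applies because $\ZZ^d$ is torsion free.

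\begin{prop}\label{quotient} Let $X$ be a smooth, projective, geometrically connected $K$-variety. Suppose that $X_L$ has a $G$-equivariant, projective, log smooth, split model $\cW$ with reduced special fibre. Then $X$ has logarithmic good reduction. \end{prop}

\begin{proof} For $j\in\ZZ$, consider the fractional ideal $I_j=(\pi^j\OO_{\cW})^P$ on $\cW/P$. We have $I_{j+n}=tI_j$. Let $\cX_0$ be the normalized blow-up of $\cW/P$ in $I_1\cdots I_{n-1}$. It is a projective model of $X_{K_0}$ with an action of $\Gamma=G/P$. We will show that it is log smooth over $\OO_{K_0}$.

This is enough, by the argument at the end of \cite[\S2]{BS}. Since $K_0/K$ is tame, $\cX_0$ is then log smooth over $\OO_K$. The action of $\Gamma$ is free on the generic fibre, and the stabilizers of geometric points have order prime to $p$. Under these conditions, Gabber's theorem \cite[Theorem 1.1]{IT} gives an equivariant projective modification of $\cX_0$, with the same generic fibre, whose quotient by $\Gamma$ is log smooth over $\OO_K$.

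\emph{Step 1: $\cW/P$ is locally toric.} We may assume that $k$ is algebraically closed. Normalize $v$ by $v(t)=1$. Let $A$ be the henselization of $\cW$ at a closed point $w$, and let $Q=\overline{\cM}_w$.

For $m\in\cM_w$, the ideal $mA$ is defined by conditions on the orders along the branches of the special fibre. It is therefore split, and so has a pure generator. Since the special fibre is reduced, $\pi$ is primitive in $Q^{\mathrm{gp}}$. Hence $Q^{\mathrm{gp}}$ has a basis represented by $\pi,y_1,\dots,y_a$, where the $y_i$ are $P$-invariant. This gives a chart $Q\to A$.

The differentials of pure elements generate $\Omega^1_{A/\OO_L}$. So we can choose elements $\pi^{c_i}x_i\in A$, for $1\leq i\leq b$, with $x_i$ invariant, whose differentials complete the $d\log y_i$ to a basis of $\Omega^1_{\cW}(\log)$ at $w$. The resulting map to $\Spec\OO_L[Q]/(\pi_Q-\pi)\times\mathbf{A}^b$, where $\pi_Q\in Q$ is the class of $\pi$, is strict and log \'etale. Hence it is \'etale. It is also $P$-equivariant, and its target is $T_L(\Pi)$ with
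$$\Pi=\Pi_0\times\prod_{i=1}^b\,[-c_i/n,\infty).$$
Here $\Pi_0$ is bounded, because every element of $Q$ divides a power of $\pi$. Taking invariants, we find that $A^P$ is a henselization of $T_{K_0}(\Pi)$. The ideal $I_j$ is generated by the monomials which are at least $j/n$ on $\Pi$.

\emph{Step 2: the horizontal divisors split off.} The normalized blow-up of $T_{K_0}(\Pi)$ is covered by schemes $T_{K_0}(\tau)$, where
$$\tau=\{\xi\in\Pi : g_j(\xi)\leq m(\xi)\text{ for all $j$ and all monomials }m\in I_j\}$$
for certain monomials $g_j\in I_j$. We must show that $\tau$ is good.

Monomials in $I_j$ have non-negative exponents in the $x_i$, and $g_j\leq\lceil j/n\rceil$ on $\tau$. So if $x_i$ occurs in some $g_j$, then $x_i(\xi)$ is bounded on $\tau$. Let $J$ be the set of remaining indices. For $i\in J$, increasing the coordinate $x_i(\xi)$ preserves $\tau$. Since $x_i\in I_{-c_i}$, the monomial $x_i'=x_i/g_{-c_i}$ is non-negative on $\tau$.

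Let $\xi\in\tau$, and let $\xi'$ be obtained by lowering $x_i(\xi)$ to $g_{-c_i}(\xi)$ for all $i\in J$. Then $\xi'\in\Pi$, since $g_{-c_i}\geq-c_i/n$ on $\Pi$. Write a monomial of $I_j$ as $m=m_0\prod_{i\in J}x_i^{a_i}$, where $m_0$ involves no $x_i$ with $i\in J$. Because $\Pi$ is a product, $m_0\geq(j+\sum a_ic_i)/n$ on $\Pi$. Hence $m'=m_0\prod_{i\in J}g_{-c_i}^{a_i}$ lies in $I_j$, and
$$m(\xi')=m'(\xi)\geq g_j(\xi)=g_j(\xi').$$
Thus $\xi'\in\tau$. After replacing $x_i$ by $x_i'$ for $i\in J$, the polyhedron $\tau$ is therefore the product of a bounded polyhedron and $\RR_{\geq0}^J$. \end{proof}

Theorem \ref{descent} follows from Proposition \ref{splitting}, Lemma \ref{basic}(2) and Proposition \ref{quotient}.

\section{An equivariant model}

From now on, $X$ is a K3 surface which satisfies $(\star)$. We assume that $k$ is algebraically closed, and return to perfect fields at the end of \S5.

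Let $\cY$ be a Kulikov model over $\OO_L$, with special fibre $Y$. Write $\widetilde Y$ for the normalization of $Y$ and $D\subset\widetilde Y$ for the preimage of the double locus. Then $K_{\widetilde Y}+D=0$. So each connected component of $D$ is an elliptic curve or a cycle of rational curves; a cycle may be a single nodal curve.

After a base change of ramification index $e$, the model is locally toric, with segments and triangles of side $e$ as polyhedra. The standard subdivision, into $e$ segments and $e^2$ triangles, defines a canonical projective modification. This is again a Kulikov model (compare \cite{Fr}). We may therefore assume that $L/K$ is Galois, with group $G$.

We will use twice the following standard fact on discrepancies. Let $\omega$ generate the relative dualizing sheaf of a regular threefold over $\OO_L$, and let $E$ be an exceptional prime divisor over it. Then
\begin{equation}\label{discrepancy}
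\ord_E(\omega)\geq1,\ \text{ with equality if and only if $\ord_E=\ord_C$ for a curve $C$.}
\end{equation}
Here $\ord_C$ denotes the multiplicity at the generic point of $C$.

\begin{lemm}\label{valuations} The set of valuations defined by the components of $Y$ is the same for all Kulikov models over $\OO_L$. In particular, it is stable under $G$. \end{lemm}

\begin{proof} Let $\omega$ and $c\omega$ generate the dualizing sheaves of $\cY$ and $\cY'$. The form $\omega$ has order $-v(c)$ along each component of $Y'$, so $v(c)\leq0$. By symmetry $v(c)=0$. Now apply \eqref{discrepancy}. \end{proof}

Let $B$ be an ample effective divisor on $X$. We use the same letter for the closure of $B_L$ in any model.

\begin{lemm}\label{contraction} Let $C\subset Y$ be a connected curve such that $B\cdot C_i\leq0$ for every component $C_i$. Suppose that the curves of $\widetilde Y$ lying over $C$ have negative definite intersection matrix. Then there is a morphism of models $\cY\to\cZ$ which contracts $C$ to a point $q$ and is an isomorphism elsewhere. Line bundles of degree $0$ on all $C_i$ descend to $\cZ$. One of the following holds for $R=\widehat{\OO}_{\cZ,q}$.
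\begin{enumerate}
\item[(0)] $R/\pi$ is a rational double point.
\item[(1)] $R=\OO_L[[x,y,z]]/(xy-\pi g(z))$, where $g$ is a distinguished polynomial whose degree is the number of components of $C$.
\item[(2)] $R=\OO_L[[x,y,z,w]]/(xy-\pi,\ zw-\pi)$.
\end{enumerate}
\end{lemm}

\begin{proof} Let $C'\subset\widetilde Y$ be an irreducible curve over $C$. If $C'\not\subset D$, adjunction shows that $C'$ is a $(-2)$-curve disjoint from $D$, or a $(-1)$-curve meeting $D$ once.

Suppose that $C'\subset D$. By the triple point formula, the normal degrees of the curves over a given double curve add up to $0$ in the elliptic case. In the rational case there are two such curves, and the sum is $-2$. All curves over $C$ have negative self-intersection. So we are in the rational case, and both curves are smooth $(-1)$-curves.

By negative definiteness, two $(-1)$-curves over $C$ never meet, and this remains true after blowing down some of them. Moreover, any two branches of the double locus at a triple point lie on a common sheet. This leaves three possibilities.
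\begin{enumerate}
\item[(0)] $C$ is a configuration of $(-2)$-curves in the smooth locus of $Y$.
\item[(1)] $C$ meets the double locus in one point, which is not a triple point. On each of the two sheets through this point, $C$ is empty or a chain which blows down to a smooth point.
\item[(2)] $C$ is a smooth double curve with normal bundle $\OO(-1)^{\oplus2}$ in $\cY$.
\end{enumerate}

Let $\widehat{\cY}$ and $\widehat Y$ be the completions along $C$. In each case $H^1(\widehat Y,\OO)=0$; in case (0) this is \cite{Ar62}. Consequently $R=H^0(\widehat{\cY},\OO)$ is a flat deformation of $H^0(\widehat Y,\OO)$, and line bundles on $\widehat{\cY}$ are classified by their degrees on the $C_i$. In particular, $\widehat{\cY}$ is the completion of a projective $R$-scheme.

This scheme is isomorphic to $\Spec R$ away from the closed point. Otherwise it would contain a complete curve of the generic fibre which specializes into $C$, and $B$ would have non-positive degree on that curve. The contraction now exists by \cite[Theorem 3.1]{Ar70}.

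It remains to compute $R$ in cases (1) and (2). In case (1) we have $R/\pi=k[[x,y,z]]/(xy)$, so $R$ has an equation $xy=\pi h(z)$. The reduction of $h$ is a section of the product of the two normal bundles of the double curve. On $Y$ this section is a generator, and each blow-down adds one zero. Weierstrass preparation gives the stated form.

In case (2), the formal scheme $\widehat Y$ has two branches $V_1,V_2$ of degree $-1$ on $C$, and two branches $V_3,V_4$ of degree $1$. Let $x,y,z,w$ be equations of $V_1+V_3$, $V_2+V_4$, $V_1+V_4$ and $V_2+V_3$, scaled so that $xy=zw=\pi$. They give a basis of the sections of the conormal bundle of $C$, so they generate the maximal ideal of $R$. There are no further relations, for reasons of dimension. \end{proof}

Suppose that $C$ is irreducible. Then $R$ has the form $xy=fg$. In case (1) we have $(f,g)=(\pi,z-a)$, and in case (2) we have $(f,g)=(z,w)$. In case (0) the equation is $xy=z^2+bz+c$, and the right hand side factors because $R$ is not factorial.

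The two small resolutions are the blow-ups of $(x,f)$ and $(x,g)$. They are exchanged by $x\leftrightarrow y$. Replacing one by the other therefore gives a new Kulikov model $\cY^+$, the \emph{flop} of $\cY$, with exceptional curve $C^+$. We have
\begin{equation}\label{flop}
\ord_{C^+}(B)=\ord_C(B)+B\cdot C .
\end{equation}
To check this, let $B$ range over all Weil divisors of $\Spec R$. The formula holds for principal divisors, because $\ord_C$ and $\ord_{C^+}$ both equal the $\mm$-adic valuation. If $\cY$ is the blow-up of $(x,f)$, then $\Cl(R)$ is generated by the divisor $x=g=0$, for which the formula reads $1=0+1$.

\begin{prop}\label{equivariant} After enlarging the Galois extension $L/K$, the surface $X_L$ has a $G$-equivariant projective model $\cZ$ with trivial dualizing sheaf, which is semistable outside finitely many rational double points of its special fibre. \end{prop}

\begin{proof} Let $v_1,\dots,v_r$ be the valuations of Lemma \ref{valuations}. Choose finitely many functions on $X_L$ which are integral for all $v_i$, and whose residues generate each residue field. Choose $B$ so that $B_L$ contains their polar divisors. On any Kulikov model over $\OO_L$, the restriction of $B$ to each component of $\widetilde Y$ is then effective and big.

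Suppose that $B\cdot C<0$ for an irreducible curve $C\subset Y$. Curves which meet an effective divisor negatively span a negative definite lattice, so we can flop $C$. By \eqref{flop}, this lowers the non-negative integer $\sum_C\ord_C(B)$, where $C$ runs over all irreducible curves in $Y$. After finitely many flops, $B$ is nef.

By the Hodge index theorem, there are then finitely many curves of degree $0$, and Lemma \ref{contraction} contracts them. On the resulting model $\cZ_1$, the divisor $B$ is Cartier. It is ample by the Nakai--Moishezon criterion for algebraic spaces \cite[Theorem 3.11]{Kol}. Hence
\begin{equation}\label{ring}
\cZ_1=\Proj\ \bigoplus_{m\geq0}\{f\in H^0(X_L,\OO(mB)) : v_i(f)\geq0\text{ for all }i\}.
\end{equation}
By Lemma \ref{valuations}, $G$ acts on $\cZ_1$.

We still have to remove the points of types (1) and (2). Pass to a larger Galois extension of $K$, of even ramification index $2m$ over $L$, and again write $\pi$ for its uniformizer. Away from the points of types (0) and (1), the model is locally toric. Its polyhedra are segments, triangles and squares of side $2m$.

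Bisect each segment, cut each triangle into four triangles, and cut each square into eight triangles meeting at its centre. This subdivision is defined by the strictly concave function which is $0$ at the old vertices, $1$ at the midpoints and $3$ at the centres of the squares. The corresponding valuation ideals define a canonical projective modification.

At a point of type (1), which now has equation $xy=\pi^{2m}g(z)$, this modification is the blow-up of $(x,y,\pi^m)$. It has two toric charts of the form $xu=\pi^m$. The third chart is $x'y'=g(z)$, whose special fibre has at most a rational double point.

Finally, apply the standard subdivision to the segments and triangles of side $m$. Both subdivisions have integral vertices, so the dualizing sheaf stays trivial. \end{proof}

\section{The action of wild inertia}

We now assume that $X$ is cohomologically tame. We fix $L$ as in Proposition \ref{equivariant} and use the notation of \S2.

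\begin{lemm}\label{rdp} Let $\cZ$ be any $P$-equivariant model of $X_L$, and let $q$ be a rational double point of its special fibre. Then $P$ fixes $q$, and $\Spec\OO^h_{\cZ,q}$ has a $P$-equivariant, projective simultaneous resolution over $\OO_L$. \end{lemm}

\begin{proof} Since $X_L$ has a semistable model, $\Gal(K^s/L)$ acts unipotently on $H^2(X_{K^s},\Ql)$. The group $H=\Gal(K^s/K_0)$ is the product of this subgroup and wild inertia, so it acts unipotently as well.

By Artin \cite{Ar74}, all rational double points have simultaneous resolutions over a finite extension $L'$ of $L$. This extension can be taken separable, since the generic fibre is smooth, and we take it Galois over $K_0$. The stalk $(R^2\Psi\Ql)_q$ of the nearby cycles of $\cZ$ is the second cohomology of the exceptional fibre $C_q$. The resolved model is smooth along $C_q$, so we have maps
$$\bigoplus_qH^2_{C_q}(\Ql)\longrightarrow H^2(X_{K^s},\Ql)\longrightarrow\bigoplus_q(R^2\Psi\Ql)_q ,$$
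where the first term is cohomology with supports of the resolved special fibre. The composite is the intersection matrix of the exceptional curves, which is invertible. So the second map, which is $H$-equivariant, is surjective. The action of $H$ on its target is unipotent and factors through $\Gal(L'/K_0)$. It is therefore trivial. In particular, $P$ fixes $q$.

Put $R=\OO^h_{\cZ,q}$ and $R'=R\otimes\OO_{L'}$. The group $\Cl(R')=\Pic(R'[1/\pi])$ is the Picard group of the resolution. The first Chern class embeds it into $(R^2\Psi\Ql)_q(1)$. Hence $\Gal(L'/K_0)$ acts trivially on $\Cl(R')$.

Choose a horizontal divisor which is relatively ample on the resolution. The sum of its conjugates is still relatively ample, and it comes from a $P$-invariant Weil divisor $A$ on $\Spec R$. The scheme $\Proj\bigoplus_m\OO(mA)$ is $P$-equivariant, and its base change to $\OO_{L'}$ is the given resolution. \end{proof}

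Applying this to the model $\cZ$ of Proposition \ref{equivariant}, we get a $P$-equivariant Kulikov model $\cY\to\cZ$. We keep this model for the rest of the section.

The shape of $Y$ is given by the classification of Kulikov and Persson, due to Nakkajima \cite{Nkj} in positive characteristic. We recall the argument, since our components may cross themselves.

\begin{lemm}\label{types} One of the following holds.
\begin{enumerate}
\item[I.] $Y$ is a smooth K3 surface.
\item[II.] $Y$ is a chain of smooth surfaces glued along elliptic curves. The two ends are rational. The other components are elliptic ruled, with the double curves as sections. Some component contains a $(-1)$-curve.
\item[III.] All components are rational, and $D$ is a cycle on each of them. The dual complex $\Delta$ of $Y$ is a $2$-sphere.
\end{enumerate}
\end{lemm}

\begin{proof} We have $\chi(\OO_Y)=2$, which settles the smooth case. Otherwise each component $V$ of $\widetilde Y$ is birationally ruled. If $V$ is rational, then $D\cap V$ is connected, since $H^1(K_V)=0$. If not, $V$ is ruled over an elliptic curve, and $D\cap V$ consists of one or two elliptic curves.

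If one cycle occurs in $D$, then by connectedness there is a cycle on every component. So $\Delta$ is a closed surface, with Euler characteristic $\chi(\OO_Y)=2$.

If no cycle occurs, then $\chi(\OO_Y)$ is the number of rational components, which forces the chain. The Euler numbers of the components add up to $24$. If there were no $(-1)$-curve, the sum would be at most $8$. \end{proof}

Below, traces on $H^\star$ are alternating sums.

\begin{lemm}\label{pairs} Let $V$ be a component of $\widetilde Y$ in type II or III, put $D_V=D\cap V$, and let $\sigma$ be an automorphism of $(V,D_V)$ with $\sigma^p=1$.
\begin{enumerate}
\item If $\sigma$ has no fixed point on $D_V$, then $\Tr(\sigma\mid H^\star_c(V\setminus D_V))\leq4+2b_1(V)$.
\item If $\sigma$ acts trivially on $D_V$ and on $\NS(V)$, then $\sigma=1$.
\end{enumerate}
\end{lemm}

\begin{proof} (1) The trace on $H^\star(D_V)$ is zero, so we may work with $H^\star(V)$. No $(-1)$-curve is stable under $\sigma$. Indeed, such a curve would either meet $D_V$ in exactly one point, or lie in $D_V$ and contain a fixed point.

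Hence each step of the $\sigma$-equivariant minimal model program contracts a free orbit of disjoint $(-1)$-curves. Such a step preserves the trace, and creates no fixed point on the anticanonical curve. The program ends with a surface whose invariant N\'eron--Severi group has rank at most $2$ (see \cite[Example 2.18]{KM}). There, the trace on $H^2=\NS\otimes\Ql(-1)$ is at most $2$, since each non-trivial irreducible rational representation of $\ZZ/p$ has trace $-1$.

(2) This is clear if $V=\PP^2$. Otherwise $V$ has a ruling, which is preserved by $\sigma$. The curve $D_V$ has degree $2$ over the base, so $\sigma$ acts trivially on the base.

We claim that $D_V$ meets the geometric generic fibre in two distinct points. If not, $V$ is rational and $D_V$ has a single horizontal component, which is purely inseparable over the base. This component is a smooth rational curve meeting each fibre in one point. But the rest of the cycle $D_V$ is connected and vertical, and meets it in two points. This is absurd.

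So $\sigma$ lies in a torus of automorphisms of the generic fibre. A torus has no element of order $p$. \end{proof}

\begin{prop}\label{trivial} The group $P$ acts trivially on $Y$. \end{prop}

\begin{proof} In type I this holds because the automorphism group of a K3 surface acts faithfully on $H^2(Y,\Ql)$ (Ogus \cite{Og}, and Keum \cite[Theorem 1.4]{Keum} for all $p$).

In the other cases, let $\sigma\in P$ be such that $\sigma^p$ acts trivially on $Y$. It suffices to show that $\sigma$ does too. Stratify $Y$ by the number of branches. Since $X$ is cohomologically tame,
\begin{equation}\label{trace}
24=\sum_{Y^\circ}\Tr\bigl(\sigma\mid H^\star_c(Y^\circ,R\Psi\Ql)\bigr),
\end{equation}
where $Y^\circ$ runs over the connected strata which are stable under $\sigma$. We have $R^i\Psi\Ql=\bigwedge^i(\overline{\cM}^{\mathrm{gp}}/\pi)\otimes\Ql(-i)$. So a double curve or triple point contributes $0$ if $\sigma$ preserves each of its branches. In any case it contributes at most the total dimension of its cohomology, which is $8$ in type II and $4$ in type III.

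\emph{Type II.} If $\sigma$ reverses the chain, only the middle stratum is stable. It contributes at most $8$; for a component this is Lemma \ref{pairs}(1). This contradicts \eqref{trace}, so $\sigma$ preserves each component $V_i$.

The rulings identify all double curves equivariantly with one elliptic curve $E$. Subtracting \eqref{trace} from the same formula for the identity, we get
$$0=\sum_i\bigl(\operatorname{rk}\NS(V_i)-\Tr(\sigma\mid\NS(V_i))\bigr)+2\bigl(2-\Tr(\sigma\mid H^1(E))\bigr).$$
All terms are non-negative. So $\sigma$ is trivial on each $\NS(V_i)$, and is a translation on $E$. It preserves the $(-1)$-curve of Lemma \ref{types}, which meets the double locus in one point. Hence the translation is trivial, and Lemma \ref{pairs}(2) applies.

\emph{Type III.} We first show that $\sigma$ preserves the orientation of $\Delta$. The space $H^2(\Delta,\Ql)$ is the kernel of $H^2(Y,\Ql)\to H^2(\widetilde Y,\Ql)$. By purity and the vanishing of $H^1(X_{K^s},\Ql)$, the kernel of
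$$H^2(Y,\Ql)=H^2(\cY,\Ql)\longrightarrow H^2(X_{K^s},\Ql)$$
is spanned by the classes of the components $V_j$. A rational combination $\sum\varphi_jV_j$ is numerically trivial on $\widetilde Y$ only if $\varphi$ is constant, in which case its class is zero. To see this, restrict it to a component where $\varphi$ is minimal and which has a neighbour with a larger value. Therefore $H^2(\Delta,\Ql)$ injects into $H^2(X_{K^s},\Ql)$, and $\sigma$ acts trivially on it.

If $\sigma$ is not the identity on $\Delta$, it is thus a rotation with two fixed points. So at most two strata are stable. At a fixed vertex, $\sigma$ acts freely on the link, and Lemma \ref{pairs}(1) applies. Each stable stratum then contributes at most $4$, contradicting \eqref{trace}.

Hence $\sigma$ is the identity on $\Delta$. It fixes two points on the normalization of each curve of $D$, so it acts trivially on $D$. Formula \eqref{trace} now shows that it is trivial on every $\NS(V_i)$. We conclude by Lemma \ref{pairs}(2). \end{proof}

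By the lemma in the appendix, $Y$ has no non-zero log vector fields. Propositions \ref{trivial} and \ref{splitting} and Lemma \ref{basic}(2) therefore give:

\begin{coro}\label{zsplit} The model $\cZ$ of Proposition \ref{equivariant} is split. \end{coro}

\section{Proof of the main result}

The model $\cY$ need be neither projective nor $G$-equivariant, so we resolve $\cZ$ in a different way. Call a model of $X_L$ \emph{intermediate} if it is normal, projective, $G$-equivariant and split, has reduced special fibre, and is log smooth outside finitely many \emph{bad} points. Each bad point must be of one of two kinds.
\begin{enumerate}
\item[(A)] The completed local ring is $\OO_L[[x,y,z]]/\bigl(xy-\pi^a\prod_{i=1}^r(z-a_i)\bigr)$, with $a\geq0$, $r\geq1$, $a+r\geq2$ and $a_i\in\pi\OO_L$.
\item[(DE)] The point is a rational double point of the special fibre, of type $D$ or $E$.
\end{enumerate}

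On a $P$-equivariant model, a rational double point of type $A_{r-1}$ is of kind (A). Indeed, it has an equation $xy=g(z)$ with $g$ distinguished of degree $r$. The rank of its class group is one less than the number of irreducible factors of $g$, and by Lemma \ref{rdp} this rank is $r-1$. So $\cZ$ is intermediate, by Corollary \ref{zsplit}.

\begin{prop}\label{step} Let $\cZ$ be an intermediate model. There is a $G$-equivariant projective modification $\cZ'\to\cZ$, trivial away from the bad points, such that $\cZ'$ is intermediate and has the following property. Let $q'$ be a bad point of $\cZ'$, let $q$ be its image, and let $\omega$ generate the dualizing sheaf at $q$. Then $\mm_q\OO_{\cZ',q'}=(\pi)$, and $\omega/\pi$ generates the dualizing sheaf at $q'$. \end{prop}

\begin{proof} We perform a canonical modification at each bad point $q$. Put $R=\OO^h_{\cZ,q}$.

\medskip
\emph{Points of kind (A).} We blow up $\mm_q$. Put $b_i=a_i/\pi$ and $c=a+r-2$. The $x$-chart has coordinates $x,z',\pi'$ with the single relation $x\pi'=\pi$, so it is semistable. The same holds for the $y$-chart. The $\pi$-chart is
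$$x'y'=\pi^c\prod_i(z'-b_i).$$
Its points are log smooth or of kind (A). On this chart, $\omega=dx\wedge dz/x$ equals $\pi\,dx'\wedge dz'/x'$. At most one point of the blow-up lies outside these three charts. Near it, after rescaling $y'$ by a unit, the equations are $x'y'=z^c\pi'^a$ and $z\pi'=\pi$. This is a toric chart with bounded polyhedron, so it is log smooth. In all charts the special fibre is reduced, and the blow-up is normal.

To see that the blow-up is split, we must show that $\mm_q$ is split. It suffices to find a normal, $P$-equivariant, small modification of $\Spec R$ whose fibre over $q$ contains a curve $C$ as in Lemma \ref{basic}(4). Such a modification is split by Lemma \ref{basic}(2). Then $C$ is $\mu_n$-stable, and so is its image $q$.

If $a=0$, we take the resolution of Lemma \ref{rdp}. If $a>0$, we first blow up $(x,\pi^a)$. This is the ideal of $a$ times a branch of the special fibre, so it is $P$-stable. The blow-up is small, with charts $xs=\pi^a$ and $x'y=\prod(z-a_i)$. If $r=1$, the fibre over $q$ is a $(-1)$-curve on a smooth component. If $r\geq2$, that fibre contains a rational double point, which we resolve by Lemma \ref{rdp}.

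\medskip
\emph{Points of kind (DE).} The construction is an intrinsic form of the weighted blow-up of a quasi-homogeneous singularity (compare \cite{Pin}). It does not use an equation for the singularity.

Let $\cY_q\to\Spec R$ be a simultaneous resolution as in Lemma \ref{rdp}. Its exceptional fibre consists of a central curve $C$ and three arms, of lengths $r_i-1$, with $\sum1/r_i>1$. Let $F^m\subset R$ be the ideal of functions $f$ with $\ord_C(f)\geq m$.

\emph{Step 1: a vanishing statement.} Let $\cY_C$ be obtained from $\cY_q$ by contracting the arms, and let $Y_C$ be its special fibre. At each closed point of $C$, the scheme $\cY_C$ has a formal equation
\begin{equation}\label{local}
xy=\prod_{i=1}^r(z-a_i),\qquad a_i\in\pi\OO_L,\qquad C=\{x=z=\pi=0\}.
\end{equation}
Here $r=r_1,r_2,r_3$ at the images of the arms, and $r=1$ elsewhere. The curve $C$ has this form because it meets each arm transversally in an end curve.

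Let $\cF^m\subset\OO_{\cY_C}$ be the ideal sheaf defined by $\ord_C\geq m$. The functions $x,y,z,\pi$ have orders $r,0,1,1$. The ideal $\OO_{Y_C}(-mC)$ is generated by the monomials $x^iz^j$ with $ri+j\geq m$. We therefore have exact sequences
\begin{equation}\label{sequence}
0\longrightarrow\cF^{m-1}\stackrel{\pi}{\longrightarrow}\cF^m\longrightarrow\OO_{Y_C}(-mC)\longrightarrow0 .
\end{equation}
By induction, $\cF^m$ is generated by the monomials in $x,z,\pi$ of order at least $m$.

The quotient $\OO_{Y_C}(-mC)/\OO_{Y_C}(-(m+1)C)$ is a line bundle on $C\cong\PP^1$, of degree
$$2m-\sum_i\Bigl\lceil\frac{m(r_i-1)}{r_i}\Bigr\rceil=-m+\sum_i\Bigl\lfloor\frac m{r_i}\Bigr\rfloor\geq-m+(m+1)\sum_i\frac1{r_i}-3>-2 .$$
Since $-C$ is relatively ample on $Y_C$, descending induction gives $H^1(\OO_{Y_C}(-mC))=0$ for all $m\geq0$. Starting from $H^1(\OO_{\cY_C})=0$, the sequences \eqref{sequence} now show that
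\begin{equation}\label{vanishing}
H^1(\cY_C,\cF^m)=0,\quad\text{and}\quad F^m\to H^0(\OO_{Y_C}(-mC))\text{ is surjective.}
\end{equation}

\emph{Step 2: the filtration is canonical.} Let $v^*$ be the valuation defined by the central curve of another simultaneous resolution. The form $\omega$ has order $1$ along the corresponding divisor. By \eqref{discrepancy}, $v^*=\ord_{C'}$ for some exceptional curve $C'$ of $\cY_q$.

For $m$ sufficiently divisible, take a general $\bar f\in H^0(\OO_{Y_C}(-mC))$. It vanishes to order less than $m$ along each curve in the arms. By \eqref{vanishing} for the other resolution, it has a lift $f\in R$ with $v^*(f)\geq m$. Since $\ord_{C'}(f)\leq\ord_{C'}(\bar f)$, we get $C'=C$. So the ideals $F^m$ do not depend on the resolution, and they are compatible with $G$.

\emph{Step 3: the weighted blow-up.} Let $\cW=\Proj\bigoplus\cF^m$, and let $U\subset\cW$ be the open subset where $\pi\in\cF^1$ does not vanish. By \eqref{sequence}, its complement is $\Proj\bigoplus\OO_{Y_C}(-mC)=Y_C$. For $m$ sufficiently divisible, $F^m$ generates $\OO_{\cW}(m)$. This holds on $U$ because $\pi^m\in F^m$, and on $Y_C$ by \eqref{vanishing}.

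Hence $\cW'=\Proj\bigoplus F^m$ is a normal blow-up of $\Spec R$, and we have a birational morphism $\cW\to\cW'$. The special fibre of $\cW'$ is reduced. It consists of the strict transform and one exceptional divisor $E$, whose valuation is $\ord_C$. The blow-up of $C$ in $\cY_q$ is split by Lemma \ref{basic}, so this valuation ring is split. Thus $\cW'$ is split.

The set $U$ is the preimage of an affine open subset $U'\subset\cW'$. On $U'$, the ideal $\mm_q=F^1$ generates $(\pi)$, and $\omega/\pi$ generates the dualizing sheaf. By \eqref{local}, $U$ has local equations $x'y=\prod(z'-a_i/\pi)$. So its special fibre $U_k$ has trivial dualizing sheaf and only singularities of type $A$. Moreover
$$H^1(U,\OO)=\varinjlim H^1(\cY_C,\cF^m)=0,$$
so $\OO(U'_k)=\OO(U_k)$. Hence $U'_k$ is a normal surface which has a resolution with trivial canonical bundle. By \cite{Ar62}, it has only rational double points. All bad points of $U'$ are therefore of the permitted kinds.

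\emph{Step 4: the complement of $U'$.} The map $\cW\to\cW'$ is finite on $Y_C$, since $-C$ is ample there. By Zariski's main theorem, it is an isomorphism near $Y_C$. Over a point with equation \eqref{local}, the subscheme $Y_C$ lies in the $x$-chart of $\cW$. This chart is generated by $x$, $z$ and the functions $z^i\pi^{r-i}/x$; note that $y$ is a linear combination of the latter. With $v(\pi)=1$, it is thus modelled on $T_L(\Pi)$, where
$$\Pi=\{(\xi,\zeta) : 0\leq\xi\leq r,\ \xi\leq r\zeta\}$$
and $\xi,\zeta$ correspond to $x,z$.

The ideal of $E$ is $(x,z,\pi)$ on this chart, and it is invertible on $U'$. Let $\cW''$ be the normalized blow-up of $\cW'$ in this ideal. It subdivides $\Pi$ into the triangle with vertices $(0,0)$, $(1,1)$, $(r,1)$ and the two polyhedra
$$\{0\leq\xi\leq1,\ \zeta\geq\xi\},\qquad\{1\leq\xi\leq r,\ \zeta\geq1\}.$$
For $r=1$ nothing changes. All these polyhedra are good and have integral vertices. So $\cW''$ is log smooth outside $U'$, and its special fibre is reduced.

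The ideal of $E$ is split by Lemma \ref{basic}(4), so its blow-up is split. This blow-up is already normal at the generic point of each new divisor, which corresponds to the vertex $(1,1)$, because $x/\pi$ and $z/\pi$ are functions on it there. By Lemma \ref{basic}(2), $\cW''$ is split. It is the required modification at $q$. \end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}] One implication is Nakayama's theorem. For the other, assume that $X$ is cohomologically tame, and first that $k$ is algebraically closed. We apply Proposition \ref{step} repeatedly, starting from $\cZ$. Termination follows from an argument in the spirit of N\'eron's smoothening.

At a bad point $q$, write the image of $\Omega^2_{\cZ/\OO_L}$ in the dualizing sheaf as $J_q\,\omega$. The ideal $J_q$ contains a power of $\pi$, since $X$ is smooth. Let $N(q)\geq0$ be the least exponent. Let $q'$ be a bad point over $q$. For $f,g\in\mm_q$ we have $df\wedge dg=\pi^2\,d(f/\pi)\wedge d(g/\pi)$. Hence
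$$J_q\,\omega\subseteq\pi^2J_{q'}\cdot\omega/\pi ,$$
and $N(q')\leq N(q)-1$. After finitely many steps we reach an intermediate model without bad points. Proposition \ref{quotient} now gives the result.

Now let $k$ be any perfect field. In \S3 we can take $B$ defined over $K$, and all extensions finite Galois over $K$. The ring in \eqref{ring} is then defined over $\OO_L$. Its formation commutes with passage to the completion of the maximal unramified extension $L^{\mathrm{nr}}$, where the preceding arguments apply.

Each later modification is the normalized blow-up of a canonical ideal which contains a power of $\pi$. Such an ideal is stable under $\Gal(L^{\mathrm{nr}}/K)$, so it descends to a $G$-stable ideal over $\OO_L$. The resulting model is log smooth and split, with reduced special fibre, since this can be checked after the base change. Proposition \ref{quotient} applies again. \end{proof}

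\begin{proof}[Proof of Corollary \ref{enriques}] Suppose that $E$ has a log smooth model. Its normalization in $X$ is Kummer \'etale over it, by logarithmic purity \cite[Theorem B]{Moc}. It is therefore a log smooth model of $X$, and $X$ is cohomologically tame.

Conversely, suppose that $X$ is cohomologically tame, and choose $B$ invariant under the covering involution. The projective models of \S3 and \S5, and the model $\cX_0$ in Proposition \ref{quotient}, are then equivariant for this involution. Since $p\neq2$, Gabber's theorem applies to the action of $\Gamma\times\ZZ/2$ on $\cX_0$. It yields a projective, log smooth model of $E$. \end{proof}

\section*{Appendix: log vector fields on Kulikov surfaces}

The following lemma was used for Corollary \ref{zsplit}. For smooth surfaces it is the theorem of Rudakov--Shafarevich \cite{RS}; for strict normal crossings, compare \cite{Nkj}. In type III the main point is a primitivity statement, known over $\mathbf{C}$ from the work of Friedman--Scattone \cite{FS}. We give a proof which is valid in every characteristic and allows self-crossings.

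\begin{applemma} Let $k$ be algebraically closed. Let $\cY$ be a Kulikov model of a K3 surface which is a simultaneous resolution of the rational double points of a projective model. Then $Y$ has no non-zero log vector fields. \end{applemma}

\begin{proof} The sheaf $\Omega^1_{\cY}(\log)$ has rank $2$ and trivial determinant. So it suffices to show that every global section $\alpha$ of its restriction to $Y$ is zero. We may assume that $Y$ is of type II or III.

On a component $V$ of $\widetilde Y$, the section $\alpha$ is a $1$-form with logarithmic poles along $D_V$. Its residues are constants, and they are opposite on the two sides of a double curve.

\emph{Type II.} Restriction to a fibre of a ruled component shows that the residues along its two sections are opposite. Restriction to a $(-1)$-curve shows that one residue vanishes. Hence all residues vanish, and $\alpha$ is regular on each component. Its pullbacks to a double curve from the two sides then agree. A regular $1$-form on a rational surface is zero, and one on a ruled surface is determined by its pullback to a section. Moving along the chain, we get $\alpha=0$.

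\emph{Type III.} Let $V_i$ be the components of $\widetilde Y$. For a curve $C$ of $D_{V_i}$, let $j(C)$ be the index of the component on the other side.

Near a triple point, $\alpha=a\,d\log x+b\,d\log y+c\,d\log z$, with residues $a-c$, $b-a$ and $c-b$. So the residues form a $1$-cocycle on the sphere $\Delta$. Hence there are $\varphi_i\in k$ such that the residue on $V_i$ along $C$ is $\varphi_{j(C)}-\varphi_i$. If $\varphi$ is constant, then $\alpha$ is regular on each rational surface $V_i$, so it is zero. Assume that $\varphi$ is not constant.

The residue sequence gives
$$\sum_{C\subset D_{V_i}}(\varphi_{j(C)}-\varphi_i)[C]=0\quad\text{in }H^1(V_i,\Omega^1)=\Pic(V_i)\otimes k .$$
These linear equations are defined over $\mathbf{F}_p$, so they have a non-constant solution there. Represent it by integers $0\leq\varphi_i\leq p-1$. The line bundle $\xi=\OO_{\cY}(\sum\varphi_iV_i)|_Y$ then satisfies
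$$\xi|_{V_i}=\sum_C(\varphi_{j(C)}-\varphi_i)C=p\,\eta_i$$
for certain $\eta_i\in\Pic(V_i)$.

The $\eta_i$ have matching degrees on the double curves. The obstruction to gluing them lies in $H^2(\Delta,k^\times)=k^\times$. It is killed by $p$, hence trivial, so they glue to a line bundle $\eta$ on $Y$. Since $\sum\varphi_iV_i$ is trivial on the generic fibre, $\sum\eta_i^2=0$. Riemann--Roch gives $\chi(\eta)=\chi(\OO_Y)=2$. By Serre duality, $\eta^{\epsilon}$ has a non-zero section $s$, for $\epsilon=1$ or $\epsilon=-1$.

Let $\cH$ be the pullback of an ample class from the projective model. It is nef. It vanishes only on the exceptional $(-2)$-curves, so it is positive on the double curves. Let $I$ be the set of $i$ with $s|_{V_i}\neq0$. For $i\in I$, the section $s|_{V_i}$ vanishes on each $C$ with $j(C)\notin I$. Hence
$$0\leq\sum_{i\in I}\cH\cdot\Bigl(\epsilon\eta_i-\sum_{j(C)\notin I}C\Bigr)=\sum_{i\in I}\ \sum_{j(C)\notin I}\Bigl(\frac{\epsilon(\varphi_{j(C)}-\varphi_i)}p-1\Bigr)\,\cH\cdot C ,$$
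because the double curves with both sides in $I$ cancel. Every term on the right is negative. So there are no such terms, $I$ contains all indices, and the divisor of $s$ has degree $0$ for $\cH$.

This divisor is therefore supported on the exceptional curves. These span a negative definite lattice, and $\sum\eta_i^2=0$, so the divisor is zero. Thus $\xi|_{V_i}$ is trivial for all $i$. But if $\varphi_i$ is minimal and $V_i$ has a neighbour with a larger value, then $\xi|_{V_i}$ is effective and non-zero. This contradiction proves the lemma. \end{proof}

\end{document}
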